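\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\DeclareMathOperator{\Tmf}{Tmf}
\DeclareMathOperator{\TMF}{TMF}
\DeclareMathOperator{\KU}{KU}
\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\FG}{FG}
\DeclareMathOperator{\pic}{pic}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\slone}{\mathrm{sl}_1}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\fGm}{\widehat{\mathbf{G}}_m}
\newcommand{\GQ}{\widehat{\mathbf{G}}^{\mathcal{Q}}}
\newcommand{\Mor}{\mathcal{M}^{\mathrm{or}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Gbar}{\overline{G}}
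\newcommand{\pq}{[\![q]\!]}
\newcommand{\lau}{(\!(q)\!)}

\numberwithin{equation}{section}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Adams operations on dualisable topological modular forms\\ via Serre--Tate coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Davies' theorem that $\Tmf[\frac1k]$ has an $\E_\infty$ Adams operation $\psi^k$ compatible with the one on $K$-theory, and of its $p$-adic counterpart. The Serre--Tate coordinate of the Tate curve and Rezk's logarithm take the place of obstruction theory. The argument is the same at every prime, and it yields coherent actions of $\Z[\frac1n]^\times$ and $\Z_p^\times$.
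\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This article gives a new construction of the Adams operations on $\Tmf$, whose existence is the main theorem of \cite{Dav}. We prove both the integral and the $p$-complete statement (Ths.\ref{tha} and \ref{thb}). The operations come out as group actions, so they also compose coherently.

\subsection*{Motivation}

In Lurie's description, $\KU$ classifies orientations of the formal multiplicative group, and $\TMF$ is the ring of functions on the moduli stack of oriented elliptic curves. Multiplying an orientation by an invertible number $k$ gives another one, and this defines $\psi^k$ on both rings. The difficulty for $\Tmf$ is at the cusp. There is a Cartesian square of $\E_\infty$-rings
\begin{equation}\label{square}\tag{$\ast$}
\begin{tikzcd}
\Tmf\ar[r]\ar[d] & \KO\pq\ar[d]\\
\TMF\ar[r,"\Lambda"] & \KO\lau
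\end{tikzcd}
\end{equation}
in which $\Lambda$ induces the $q$-expansion of modular forms on rational homotopy groups; see \cite[\S5 \& \S A]{HL} or \cite[Cor.B]{DL}. As in \cite{Dav}, we start from this square and use Lurie's model of $\TMF$. Three of the corners have Adams operations, and one has to show that $\Lambda$ commutes with them.

We show this for \emph{every} map $\Lambda$ with the stated rational effect. After $p$-completion, such a map is a lift of the Tate curve from classical to spectral algebraic geometry. A lift is determined by its Serre--Tate coordinate, which is a strict unit lifting $q$. By Rezk's logarithm, this strict unit differs from $q$ by a class coming from $\pi_1\KO\lau_p$. Both $q$ and all such classes come from $\Sph\lau$, where the Adams operations act trivially.

\subsection*{Main results}

All groups are discrete, and all actions are coherent actions on $\E_\infty$-rings. We write $\psi^k$ for the action of $k$. On $\TMF$ and on the various forms of $K$-theory we use the usual Adams operations, recalled in \S\ref{orientations}.

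\begin{theoremalph}\label{tha}
For each $n\geq1$, the group $\Z[\frac1n]^\times/\{\pm1\}$ acts on $\Tmf[\frac1n]$, and the maps
\[\TMF[\tfrac1n]\leftarrow\Tmf[\tfrac1n]\to\KO\pq[\tfrac1n]\to\KO[\tfrac1n]\to\KU[\tfrac1n]\]
are $\Z[\frac1n]^\times$-equivariant. In particular, for every integer $k$ there is an $\E_\infty$-map $\psi^k\colon\Tmf[\frac1k]\to\Tmf[\frac1k]$ which is compatible, as an $\E_\infty$-map, with $\psi^k$ on $\KU[\frac1k]$, $\KO[\frac1k]$, and $\KO\pq[\frac1k]$.
\end{theoremalph}

\begin{theoremalph}\label{thb}
For each prime $p$, the group $\Z_p^\times/\{\pm1\}$ acts on $\Tmf_p$, and the maps
\[\TMF_p\leftarrow\Tmf_p\to\KO\pq_p\to\KO_p\to\KU_p\]
are $\Z_p^\times$-equivariant. If $p\nmid n$, the restriction of this action to $\Z[\frac1n]^\times$ is the $p$-completion of the action in Th.\ref{tha}. If $p$ is odd, these maps and all the $\psi^k$ are equivariant for the subgroup $\F_p^\times\leq\Z_p^\times$.
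\end{theoremalph}

These statements contain \cite[Ths.A--B]{Dav}, where each $\psi^k$ is constructed separately. We do not revisit the calculation on torsion classes or the applications in that paper.

\subsection*{Outline}

Both theorems are proved in \S\ref{constructions}. We recall the background in \S\ref{background} and the known operations in \S\ref{orientations}. The core of the argument is in \S\S\ref{pdiv}--\ref{proofb}, and \S\ref{proofa} assembles the primes. In \S\ref{calculations}, which is not needed for the theorems, we compute the operations rationally and count the possible maps $\Lambda$ at each prime.

\subsection*{Past and related work}

Hill--Lawson raised the problem of finding commuting Adams operations on $\Tmf[\frac1n]$, and suggested gluing at the cusp \cite[\S1]{HL}. Davies \cite{Dav} carried out the gluing, one operation at a time, using $K(1)$-local Goerss--Hopkins obstruction theory. His argument computes the $\theta$-algebras of both sides and needs a separate obstruction theory at $p=2$. In \cite{DavR} he obtains a finite amount of coherence away from $2$. The uniqueness theorem for the sheaf of elliptic cohomology theories \cite{DavU} also rests on obstruction theory. We keep the gluing strategy of \cite{Dav} and its use of the freeness of $\TMF_\Q$, but we need no obstruction groups, no $p$-adic $K$-theory of $\TMF$, and no distinction between primes.

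The tools we use instead have the following sources. Serre--Tate coordinates are classical \cite{Katz}. The closest earlier work is that of Davies--Linskens \cite{DL}, who lift the Tate curve to $\KU\lau$ by lifting its $p$-divisible groups and applying Lurie's Serre--Tate theorem. That the fibre of Rezk's logarithm is truncated goes back to Ando--Hopkins--Rezk \cite{AHR}. Strict units of $K(1)$-local rings are computed along the lines of Pr.\ref{logprop} by Carmeli--Luecke \cite{CL} and Li--Luecke \cite{LL}. What we add is an equivariant description of the space of all $p$-complete maps $\Lambda$, and the observation that each of its components is reached from $\Sph\lau$.

\subsection*{Conventions}

We work with $\infty$-categories, and $\Map$ between rings is the space of $\E_\infty$-maps. A \emph{monomorphism} of spaces is the inclusion of a union of components. We write $(-)_p$ for $p$-completion, $C_2=\{\pm1\}$, $\slone=\tau_{\geq1}\gl$, and $\pic$ for the Picard spectrum.

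The ring $\Sph\pq$ is the $q$-completion of $\Sigma^\infty_+\mathbf{N}$, and $\Sph\lau=\Sph\pq[q^{-1}]$. Both are flat over $\Sph$. The map $\Sigma^\infty_+\Z\to\Sph\lau$ is adjoint to a map of spectra $q\colon\Z\to\gl\Sph\lau$. Since $\KO$ has finitely generated homotopy groups, $\KO\pq=\KO\otimes\Sph\pq$ and $\KO\lau=\KO\otimes\Sph\lau$, and likewise for $\KU$.

\section{Constructions}\label{constructions}

Our task is to make $\Lambda$ equivariant, after which the action on $\Tmf$ comes from (\ref{square}). We do this first at one prime and then integrally.

\subsection{Algebro-geometric background}\label{background}

Elliptic curves over $\E_\infty$-rings are strict \cite{Ell1}. Formal groups and $p$-divisible groups are as in \cite{Ell2}. All three depend only on the connective cover of the base, and are functors from connective algebras to connective $\Z$-modules. For example, $\Gm(D)=\tau_{\geq0}\Hom(\Z,\gl D)$ is the module of \emph{strict units}. Write $\Ell(D)$ and $\FG(D)$ for the spaces of elliptic curves and of formal groups over $D$.

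Call an $\E_\infty$-ring \emph{$p$-nilpotent} if it is connective and truncated and $p$ is nilpotent in $\pi_0$. Over such a ring, formal groups and $p$-divisible groups are determined by their restrictions to $p$-nilpotent algebras. These restrictions are sheaves for the finite flat topology with $p$-power torsion values.

Besides (\ref{square}), we use four standard results.

\begin{enumerate}
\item[(I)] \emph{Orientations.} An orientation of a formal group $X$ over a complex periodic ring $D$ is an equivalence $\GQ_D\simeq X$ from the Quillen formal group, and there are no orientations over other rings \cite[Pr.4.3.23]{Ell2}. The ring $\KU$ corepresents orientations of $\fGm$ \cite[\S6.5]{Ell2}. The functor $\Ell$ is a spectral Deligne--Mumford stack whose underlying classical stack is the moduli stack of smooth elliptic curves \cite[Th.2.4.1]{Ell1}. Oriented elliptic curves form a nonconnective spectral Deligne--Mumford stack $\Mor$ with the same underlying stack. Its structure sheaf is the sheaf of elliptic cohomology theories with global sections $\TMF$ \cite[\S7]{Ell2}. Taking global sections of quasi-coherent sheaves on $\Mor$ preserves colimits \cite[Th.7.2]{MM}.

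\item[(II)] \emph{The Serre--Tate theorem.} Let $C$ be $p$-nilpotent and $E_0$ an elliptic curve over $\pi_0C$. Then $E\mapsto E[p^\infty]$ is an equivalence from the space of lifts of $E_0$ to $C$ to the space of lifts of $E_0[p^\infty]$ \cite[Th.7.1.4]{Ell2}. The identity component $H^\circ(D)\subseteq H(D)$ of a $p$-divisible group consists of the points that vanish over $(\pi_0D)_{\mathrm{red}}$. On $p$-nilpotent algebras, $E[p^\infty]^\circ=\widehat E$ and $\mu_{p^\infty}=\fGm$ \cite[Th.2.0.8, \S2.2, \S7.4]{Ell2}.

\item[(III)] \emph{The Tate curve.} The classical Tate curve $T$ over $\Z\lau$ has a canonical isomorphism $\can\colon\fGm\simeq\widehat T$. There is an exact sequence
\[0\to\mu_{p^\infty}\to T[p^\infty]\to\Q_p/\Z_p\to0\]
whose fibre over $p^{-m}$ is the torsor of $p^m$th roots of $q$. Its first map agrees with $\can$ where $p$ is nilpotent \cite[\S\S8.7--8.8]{KM}.

\item[(IV)] \emph{Rezk's logarithm.} For a $K(1)$-local $\E_\infty$-ring $D$ there is a natural map of spectra $\ell\colon\gl D\to D$. If $D$ is a $\KO_p$-algebra and $\epsilon\in\widetilde D^0(S^i)$ with $i\geq1$, then $\ell(1+\epsilon)=\epsilon-\theta(\epsilon)$. Here $\psi(x)=x^p+p\theta(x)$ is a natural ring endomorphism of $D^0(-)$, equal to the classical unstable operation $\psi^p$ when $D=\KU_p$ \cite[\S1.8, Th.1.9]{Rezk}.
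\end{enumerate}

The next lemma passes from $p$-nilpotent to $p$-complete rings.

\begin{lemma}\label{tower}
A connective $p$-complete $\E_\infty$-ring $C$ is functorially the limit of a tower of $p$-nilpotent $C$-algebras $C_m$ with $\pi_0C_m=\pi_0C/p^m$. The maps $\Ell(C)\to\lim\Ell(C_m)$ and $\FG(C)\to\lim\FG(C_m)$ are monomorphisms.
\end{lemma}

\begin{proof}
There is a tower of connective $\E_\infty$-rings $S_m$ with $\pi_0S_m=\Z/p^m$ and $\lim(S_m\otimes M)=M_p$ for connective $M$ \cite[Lms.8.1.2.2--3]{SAG}. Put $C_m=\tau_{\leq m}(S_m\otimes C)$. We must see that spaces of isomorphisms commute with this limit.

Isomorphisms between two elliptic curves are the points of an affine spectral scheme, as the moduli stack has affine diagonal. For a formal group $X$ with coalgebra $K_X$, the ring of functions on $X_{C'}$ is $\Hom_C(K_X,C')$, which preserves limits in $C'$. A pointed map $X_{C'}\to X'_{C'}$ is an augmentation-preserving map to this ring from the functions on $X'$, so pointed maps commute with the limit. Homomorphisms are a limit of spaces of pointed maps between finite powers, so they do too.
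\end{proof}

\subsection{Constructions using orientations}\label{orientations}

Let $(L,G)$ be either $((-)[\frac1n],\Z[\frac1n]^\times)$ or $((-)_p,\Z_p^\times)$, and put $\Gbar=G/C_2$. Formal groups over a ring $D=LD$ are naturally $\Z[\frac1n]$-linear, respectively $\Z_p$-linear. In the first case this is because $[n]$ is invertible. In the second it follows from Lm.\ref{tower}, since a $p$-power torsion $\Z$-module is uniquely a $\Z_p$-module. So the group $BG$ acts on $\FG(D)$, and the orbit of $\GQ_D$ is a map $BG\to\FG(D)$. It follows that $G$ acts on the fibre over $\GQ_D$ of any map to $\FG(D)$. In particular it acts on $\Map(\KU,D)$ and on $\Mor(D)$, by \emph{rescaling} an orientation $e$ to $e\circ[k]$.

The action on $\Mor(D)$ factors through $\Gbar$, because $-1$ is an automorphism of every elliptic curve. In detail, $BC_2$ acts compatibly on $\Ell(D)$ and $\FG(D)$. Thus $\Mor(D)$ is also the fibre of $\Ell(D)/BC_2\to\FG(D)/BC_2$, and the orbit map descends to $B\Gbar\to\FG(D)/BC_2$.

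\begin{mydef}\label{known}
The rings $L\KU$ and $L\TMF$ are the rings of global functions on $\Spec\KU$ and $\Mor$, viewed as functors on rings $D=LD$. Rescaling therefore defines an action of $G$ on $L\KU$ and of $\Gbar$ on $L\TMF$. The group $\Gbar$ acts on $L\KO=(L\KU)^{hC_2}$, and hence on $L(\KO\pq)$ and $L(\KO\lau)$ through the first tensor factor. In the same way, $G$ acts on $L(\KU\lau)$.
\end{mydef}

These actions are compatible with $p$-completion and with the maps $\KO\pq\to\KO\lau$ and $\KO\pq\to\KO\to\KU$. Rescaling multiplies the Bott map by $k$. So $\psi^k$ is multiplication by $k^w$ on $\pi_{2w}$ of each of these rings, modulo torsion.

\begin{remark}
These are the operations used in \cite{Dav}. There $\psi^k$ on $\TMF_p$ and $\KU_p$ is induced by the automorphism $[k]$ of the universal $p$-divisible group, through the sheaf of \cite{DavL}. That sheaf classifies orientations of the spectral deformation of the $p$-divisible group. The automorphism $[k]$ lifts to multiplication by $k$ on the deformation, so it rescales the orientation.
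\end{remark}

\subsection{Constructions using $p$-divisible groups}\label{pdiv}

Fix a prime $p$. Until the end of \S\ref{proofb}, put
\[G=\Z_p^\times,\qquad B=\KU\lau_p,\qquad R=\KO\lau_p=B^{hC_2}.\]
Then $\pi_\ast B=\mathcal O[u^{\pm1}]$ with $\mathcal O=\Z\lau_p=\pi_0R$, and $G$ acts on $B$ by $\Sph\lau$-algebra maps.

Let $\N(D)$ be the space of pairs $(E,\alpha)$, where $E$ is an elliptic curve over $D$ and $\alpha\colon\fGm\simeq\widehat E$. No orientation is involved here. On discrete rings $\N$ is an affine scheme. Indeed, $\alpha$ gives a coordinate on $\widehat E$, an elliptic curve with a coordinate has a unique Weierstrass equation adapted to it modulo degree $5$, and being a homomorphism is a closed condition on $\alpha$.

For an $\Sph\lau$-algebra $D$, let $Y(D)\subseteq\N(D)$ be the union of the components lying over $(T,\can)\in\N(\pi_0D)$. This is the space of \emph{lifts of the Tate curve}.

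\begin{lemma}\label{moduli}
There is a $G$-equivariant equivalence $\Map(\TMF_p,B)\simeq\N(B)$, where $G$ acts on the left by conjugation and on the right through $B$. It identifies $Y(B)$ with the space of maps inducing the $q$-expansion on rational homotopy groups.
\end{lemma}

\begin{proof}
By Landweber exactness, the classical stack underlying $\Mor\times\Spec\KU$ is the affine scheme $\N$. Hence $\Mor\times\Spec\KU$ is affine \cite[Cor.1.4.7.3]{SAG}, and by (I) its ring of functions is $\TMF\otimes\KU$. As $B$ is a $p$-complete $\KU$-algebra, the natural map $\Mor(B)\to\Map(\TMF_p,B)$ is an equivalence.

For a $p$-complete complex periodic $D$, the product $\Mor(D)\times\Map(\KU_p,D)$ is the fibre of $\N(D)\to\FG(D)$ over $\GQ_D$. Its projection to $\N(D)$,
\[((E,e),e')\longmapsto(E,e\circ e'^{-1}),\]
is therefore natural in $D$ and invariant under simultaneous rescaling. For fixed $e'$ it is an equivalence. Take $D=B$ and let $e'$ be the unit $\KU_p\to B$. This map is equivariant, so it is a homotopy fixed point for conjugation. We obtain the required equivariant equivalence.

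The map corresponding to $(E,\alpha)$ sends a modular form $f$ of weight $w$ to $f(E_0,\omega)u^w$. Here $E_0$ is the underlying curve over $\mathcal O$, and $\omega$ corresponds under $\alpha$ to the standard differential on $\fGm$. A point of $\N$ over a $\Q$-algebra is determined by the values of $c_4$ and $c_6$. The map $\N(\mathcal O)\to\N(\mathcal O[\frac1p])$ is injective, as $\N$ is affine and $\mathcal O$ is torsion-free. This proves the last claim.
\end{proof}

We now attach to each lift its Serre--Tate coordinate, divided by $q$.

\begin{prop}\label{coordinate}
There is a $G$-equivariant monomorphism $Y(B)\to\Map(\Z,\slone B)$.
\end{prop}

\begin{proof}
We first construct, naturally in a $p$-nilpotent $\Sph\lau$-algebra $C$, a monomorphism
\begin{equation}\label{nilpotentcase}
Y(C)\longrightarrow\Map(\Q_p/\Z_p,\Sigma\slone C).
\end{equation}
Sheaves will be sheaves of connective $\Z$-modules on $p$-nilpotent $C$-algebras, for the finite flat topology. Let $\Ext(C)=\Map(\Q_p/\Z_p,B\mu_{p^\infty})$ be the space of extensions of such sheaves.

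\emph{From curves to extensions.} By (II), $Y(C)$ is the space of lifts of $(T[p^\infty],\can)$ to a $p$-divisible group $H$ over $C$ with an equivalence $\mu_{p^\infty}\simeq H^\circ$. The constant sheaf $\Q_p/\Z_p$ has the same value on $D$ as on $\pi_0D$. So the projection in (III) has a contractible space of lifts to $H$, given by
\[H(D)\to H(\pi_0D)=T[p^\infty](\pi_0D)\to(\Q_p/\Z_p)(\pi_0D)=(\Q_p/\Z_p)(D).\]
The fibre of this map is $H^\circ$, by the description of $H^\circ$ in (II). The map is locally surjective, because each $H[p^m]\to\Z/p^m$ is finite flat and is surjective on underlying classical schemes. Thus a point of $Y(C)$ is the same as a lift of the extension (III) whose middle term is a $p$-divisible group. In other words, $Y(C)$ is a union of components of the fibre of $\Ext(C)\to\Ext(\pi_0C)$ over that extension.

\emph{From extensions to units.} The map $p\colon\Gm\to\Gm$ is a finite flat cover, so $\Gm/\mu_{p^\infty}=\Gm[\frac1p]$. Mapping objects from $\Q_p/\Z_p$ into $\Z[\frac1p]$-modules vanish, and hence $\Ext(C)=\Map(\Q_p/\Z_p,B\Gm)$. By flat descent, $\tau_{\geq0}\Hom(\Z,\pic(-))$ is a sheaf. Its loop sheaf is $\Gm$, so $B\Gm$ is the component of its base point. By adjunction we get a natural monomorphism
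\[\Ext(C)\longrightarrow\Map_{\mathrm{Sp}}(\Q_p/\Z_p,\pic C).\]
Over $\pi_0C$, it sends the extension (III) to the composite
\[\Q_p/\Z_p\to\Sigma\Z\xrightarrow{\ q\ }\Sigma\gl\to\pic,\]
whose first map is the boundary map of $\Z\to\Z[\frac1p]\to\Q_p/\Z_p$. This composite is already defined over $\Sph\lau$, so it has a natural lift to $C$. Subtracting that lift gives a monomorphism from $Y(C)$ to the fibre over $0$ of
\[\Map(\Q_p/\Z_p,\pic C)\to\Map(\Q_p/\Z_p,\pic\pi_0C).\]
An invertible $C$-module is trivial if its base change to $\pi_0C$ is, so this fibre is $\Map(\Q_p/\Z_p,\Sigma\slone C)$. This gives (\ref{nilpotentcase}).

\emph{Passing to the limit.} Now let $C=\tau_{\geq0}B$, with the tower $C_m$ of Lm.\ref{tower}. As $\N$ is the fibre of $\Ell\to\FG$ over $\fGm$, that lemma shows that $Y(B)=Y(C)\to\lim Y(C_m)$ is a monomorphism. We have $C=\lim C_m$ and $\pi_0C=\lim\pi_0C_m$, so $\slone B=\lim\slone C_m$. The limit of (\ref{nilpotentcase}) thus gives a monomorphism
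\[Y(B)\longrightarrow\Map(\Q_p/\Z_p,\Sigma\slone B)\simeq\Map(\Z,\slone B),\]
where the equivalence holds because $\slone B$ is $p$-complete. Every step is natural for $\Sph\lau$-algebra maps, so the result is $G$-equivariant.
\end{proof}

\subsection{Proof of Th.\ref{thb}}\label{proofb}

The ring $B$ is a $p$-complete $\KU$-algebra, so it is $K(1)$-local. Let $F$ be the fibre of $\ell\colon\slone B\to B$, with its natural $G$-action.

\begin{prop}\label{logprop}
There is a $G$-equivariant equivalence $Y(B)\simeq\Omega^\infty F$.
\end{prop}

\begin{proof}
Let $\varphi$ be the operation $\psi$ of (IV) on $\mathcal O=\pi_0B$. On $\widetilde B^0(S^{2i})$ we have $\psi(au^i)=p^i\varphi(a)u^i$. So for $i\geq1$ the map $\ell$ acts on $\pi_{2i}\cong\mathcal O$ as $1-p^{i-1}\varphi$. This is bijective for $i\geq2$, as $\mathcal O$ is $p$-complete. The odd homotopy groups of $B$ vanish, so
\[\pi_0F=0,\qquad \pi_2F=\ker(1-\varphi)\subseteq\mathcal O,\qquad \pi_jF=0\quad(j\geq3).\]
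In particular $\Omega^\infty F$ is connected and $\pi_2F$ is torsion-free.

As $\Z$ is $K(1)$-acyclic, $\Map(\Z,\slone B)=\Map(\Z,F)$. The cofibre of $\Sph\to\Z$ has lowest homotopy group $\Z/2$, in degree $2$. The fibre of the infinite loop map $\Map(\Z,F)\to\Omega^\infty F$ is therefore $\Hom(\Z/2,\pi_2F)=0$, so this map is a monomorphism.

Composing with Pr.\ref{coordinate} gives an equivariant monomorphism $Y(B)\to\Omega^\infty F$. Its target is connected, and its source contains $\Lambda$ by Lm.\ref{moduli}. Hence it is an equivalence.
\end{proof}

\begin{prop}\label{fixed}
The map $\Lambda\colon\TMF_p\to R$ refines to a $\Gbar$-equivariant map of $\E_\infty$-rings.
\end{prop}

\begin{proof}
The subgroup $C_2$ acts trivially on $\TMF_p$, so
\[\Map(\TMF_p,R)=\Map(\TMF_p,B)^{hC_2},\qquad\Map(\TMF_p,R)^{h\Gbar}=\Map(\TMF_p,B)^{hG}.\]
By Lm.\ref{moduli} and Pr.\ref{logprop}, $\Lambda$ is a point of $(\Omega^\infty F)^{hC_2}$. It suffices to show that $(\Omega^\infty F)^{hG}\to(\Omega^\infty F)^{hC_2}$ is surjective on $\pi_0$.

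The space $(\Omega^\infty\slone B)^{hC_2}$ consists of the components of $\Omega^\infty\gl R$ lying over $1\in\pi_0B$. Since $\pi_0R=\pi_0B$, it is the connected space $\Omega^\infty\slone R$. Taking $C_2$-homotopy fixed points in the definition of $F$ therefore gives a fibre sequence
\begin{equation}\label{fibreseq}
\Omega^{\infty+1}R\longrightarrow(\Omega^\infty F)^{hC_2}\longrightarrow\Omega^\infty\slone R
\end{equation}
whose first map is surjective on $\pi_0$. Every element of $\pi_1R=\pi_1\KO\otimes\Z\lau\otimes\Z_p$ has the form $a\eta$ with $a\in\Z\lau$, and so comes from $\pi_1\Sph\lau$. Hence
\[\Omega^{\infty+1}\Sph\lau\longrightarrow(\Omega^\infty F)^{hC_2}\]
is surjective on $\pi_0$. This map factors through $(\Omega^\infty F)^{hG}$, because the composite $\Omega^{\infty+1}\Sph\lau\to\Omega^{\infty+1}B\to\Omega^\infty F$ is $G$-equivariant for the trivial action on its source.
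\end{proof}

\begin{proof}[Proof of Th.\ref{thb}]
For each $p$, choose a refinement as in Pr.\ref{fixed}. Then $\TMF_p\to\KO\lau_p\leftarrow\KO\pq_p$ is a diagram of $\E_\infty$-rings with $\Gbar$-action. Its pullback is $\Tmf_p$ by (\ref{square}), and both projections are equivariant. The maps $\KO\pq_p\to\KO_p\to\KU_p$ are equivariant by Df.\ref{known}. As $\Z_p^\times$ is abelian, each $\psi^k$ is an equivariant automorphism of this whole diagram, and restriction to $\F_p^\times$ gives the last claim. The comparison with Th.\ref{tha} is part of the next proof.
\end{proof}

\subsection{Proof of Th.\ref{tha}}\label{proofa}

\begin{proof}[Proof of Th.\ref{tha}]
Let $G=\Z[\frac1n]^\times$. If $n=1$ then $\Gbar$ is trivial and there is nothing to construct, so assume $n\geq2$. Put $P=\KO\lau[\frac1n]$ and $\widehat P=\prod_{p\nmid n}\KO\lau_p$. For $D$ a corner of the $\Gbar$-equivariant fracture square
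\[P=\widehat P\times_{\widehat P_\Q}P_\Q,\]
let $X(D)$ be the component of $\Lambda$ in $\Map(\TMF[\frac1n],D)$. Restricting the refinements chosen in \S\ref{proofb} along $G\to\Z_p^\times$ gives a point of $X(\widehat P)^{h\Gbar}$.

Let $D$ be $P_\Q$ or $\widehat P_\Q$. The ring $\TMF_\Q$ is the free rational $\E_\infty$-ring on $c_4$ and $c_6$ with $\Delta$ inverted. So a component of $\Map(\TMF[\frac1n],D)$ is determined by the images of $c_4$ and $c_6$. As $\psi^k$ acts by $k^w$ on $\pi_{2w}$ of source and target, $X(D)$ is stable under $\Gbar$. Moreover,
\[\pi_tX(D)=\pi_{t+8}D\oplus\pi_{t+12}D\qquad(t\geq1).\]
This rational vector space vanishes unless $4\mid t$, in which case $n\in G$ acts on it by the scalar $n^{t/2}\neq1$. A central element acts trivially on group cohomology, so $H^\ast(\Gbar;\pi_tX(D))=0$ for all $t\geq1$. By the Postnikov tower, $X(D)^{h\Gbar}$ is contractible.

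Since $X(\widehat P_\Q)$ is simply connected, $X(\widehat P)\times_{X(\widehat P_\Q)}X(P_\Q)$ is connected, so it is $X(P)$. Taking homotopy fixed points gives
\[X(P)^{h\Gbar}\simeq X(\widehat P)^{h\Gbar}.\]
Thus $\Lambda[\frac1n]$ has an equivariant refinement whose $p$-completions are the chosen ones. The pullback (\ref{square}) now gives an action on $\Tmf[\frac1n]$ that makes the stated maps equivariant and $p$-completes to the action of Th.\ref{thb}.

For a single integer $k\neq0$, take $n=|k|$. For $k=0$ all the rings are zero.
\end{proof}

\section{Calculations}\label{calculations}

We record two consequences of the construction.

\begin{prop}
On $\pi_d\Tmf[\frac1n]\otimes\Q$ and $\pi_d\Tmf_p\otimes\Q$, the operation $\psi^k$ is multiplication by $k^{\lceil d/2\rceil}$.
\end{prop}

\begin{proof}
The other three corners of (\ref{square}) have rational homotopy in even degrees only, and $\psi^k$ acts there by $k^w$ in degree $2w$. By the Mayer--Vietoris sequence, the group in question embeds in a sum of such groups of degree $d$ if $d$ is even. It is a quotient of such a group of degree $d+1$ if $d$ is odd.
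\end{proof}

\begin{prop}\label{count}
Consider the homotopy classes of $\E_\infty$-maps $\TMF\to\KO\lau_p$ that induce the $q$-expansion on rational homotopy groups. For odd $p$ there is exactly one. For $p=2$ they are in bijection with the infinite group $\F_2\lau/\{a^2-a:a\in\F_2\lau\}$.
\end{prop}

\begin{proof}
By Lm.\ref{moduli}, Pr.\ref{logprop}, and (\ref{fibreseq}), the set in question is the cokernel of $\ell$ on $\pi_1R$. This group vanishes for odd $p$. For $p=2$ it is $\F_2\lau\eta$, and $\theta(a\eta)=a^2\eta$ by the product formula for $\theta$ and the identity $\theta(\eta)=\eta$; see \cite[\S5.1]{LL}. Hence $\ell(a\eta)=(a-a^2)\eta$. The classes $q^{-1},q^{-3},q^{-5},\dots$ are independent in the cokernel.
\end{proof}

\begin{remark}
All the maps in Pr.\ref{count} have the same effect on $2$-adic $K$-theory, since that of the target is torsion-free. So at $p=2$ the equivariance of $\Lambda$ cannot be deduced from uniqueness up to homotopy, which is how it is argued in \cite[\S1.3]{Dav}. The conclusion is nevertheless true, as the proof of Pr.\ref{fixed} applies to every one of these maps.
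\end{remark}

\end{document}
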